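\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\LL}{\operatorname{ll}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bG}{\mathbf G}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
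\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Rigidity of tilting modules along the walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Consider Lusztig's quantum group of a simple Lie algebra of rank $n$ at a complex root of unity whose order is odd and exceeds the Coxeter number. Andersen and Kaneda proved that a regular indecomposable tilting module is rigid if its highest weight keeps away from all walls of the dominant chamber. We prove that it suffices to keep far from all walls but one. The only exceptions are $n-2$ walls in type $C_n$ and two walls in type $F_4$, and along these rigidity fails for a positive proportion of the alcoves. We deduce the order of growth of the number of non-rigid regular tilting modules in every type. In rank $2$ this number is finite. We also prove that every regular indecomposable tilting module has Loewy length at least $2a+1$, where $2a$ is the codimension of its nilpotent orbit, and that it is rigid if equality holds.

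\section{Introduction}

The subject of this paper is the question of which indecomposable tilting modules for a quantum group $U_q$ at a complex root of unity are rigid, that is, have equal radical and socle series. Let the root system $R$ be irreducible of rank $n$, with $N$ positive roots. We assume that the order $l$ of $q$ is odd, larger than the Coxeter number, and prime to $3$ in type $G_2$. The indecomposable tilting modules $T_q(A)$ of a regular block are indexed by the dominant alcoves $A$.

Andersen and Kaneda \cite[Theorem 3.26]{AK} proved that $T_q(A)$ is rigid when it is projective, which means that all $n$ coordinates of its highest weight are at least $l$. They also found a non-rigid $T_q(A)$ in type $B_2$. This leaves open what happens in the $n$ strips along the walls of the dominant chamber. The later results known to us on these strips are in small rank: see Bowman and Martin \cite{BoM} for $SL_3$ and Hazi \cite{H1} for restricted weights of $SL_4$, both in the modular setting. Hazi \cite{H2} has also constructed balanced semisimple filtrations on all $T_q(A)$. The corresponding question for category $\cO$ was answered by Coulembier \cite{C}.

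We determine in all types the walls for which the hypothesis of Andersen and Kaneda can be dropped. Call a simple root \emph{exceptional} if it is one of $\alpha_1,\dots,\alpha_{n-2}$ in type $C_n$, or one of the two short simple roots in type $F_4$. Our main result is that, for a non-exceptional simple root $\alpha$, \emph{the module $T_q(A)$ is rigid as soon as the coordinates of its highest weight at the simple roots other than $\alpha$ are large} (Theorem \ref{main}). For exceptional $\alpha$ this is false, for a positive proportion of the alcoves in the strip (Theorem \ref{bad}).

Let $\mathrm{nr}(t)$ be the number of non-rigid $T_q(A)$ whose highest weight has norm at most $t$. The theorem of Andersen and Kaneda gives $\mathrm{nr}(t)=O(t^{n-1})$. We obtain the true order of growth (Theorem \ref{count}):
\[
\begin{array}{ll}
\mathrm{nr}(t)\text{ is bounded} & \text{if } n\le 2,\\
\mathrm{nr}(t)\asymp t^{n-2} & \text{in types } A_n,\ B_n,\ D_n,\ E_n \text{ with } n\ge 3,\\
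\mathrm{nr}(t)\asymp t^{n-1} & \text{in types } C_n \text{ with } n\ge3, \text{ and } F_4.
\end{array}
\]

One of our results needs no condition on the alcove. If $2a$ is the codimension in the nilpotent cone of the orbit attached to $A$, then
\[
\soc^jT_q(A)\subset\rad^{2a+1-j}T_q(A)\qquad(0\le j\le 2a+1).
\]
So the Loewy length is at least $2a+1$, and equality forces rigidity (Theorem \ref{afunction}). For the zero orbit this is the theorem of Andersen and Kaneda.

We do not obtain a list of all rigid tilting modules. The meaning of ``large'' is not made explicit, we do not decide rigidity for every alcove outside the range of Theorem \ref{main}, and singular weights are not treated.

The proofs rest on the work of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG}, Bezrukavnikov \cite{B1,B2}, and Bezrukavnikov and Mirkovi\'c \cite{BM}, which attaches to $T_q(A)$ a coherent intersection cohomology complex on the nilpotent cone. We read off the socle of $T_q(A)$ from the cohomology of this complex. That step is a form of Koszul duality, and its use for rigidity follows the idea of \cite[Proposition 2.4.1]{BGS}. Along a wall the complex lives on the orbit of a root vector, where Bott's theorem applies. For $PGL_3$ such complexes were calculated by Achar and Hardesty \cite{AH}.

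Section 2 collects the results we quote. Section 3 contains the statements valid for all alcoves, and Section 4 the cohomology calculations. Rigidity along the walls is proved in Section 5, and Section 6 shows that the result is sharp.

\section{Notation and known results}

\subsection{Roots and alcoves}
We use Bourbaki's coordinates and numbering for $R$, and we regard $B_2$ as $C_2$. Let $X$ be the weight lattice, $W$ the Weyl group and $h$ the Coxeter number. The \emph{coordinates} of $x\in X_{\mathbb R}$ are the numbers $\tw{x,\beta^\vee}$ with $\beta$ simple, and $\conv(x)$ is the convex hull of $Wx$.

Let $\cA^+$ be the set of dominant alcoves and $C$ the bottom one. All regular blocks are equivalent, so we work in the block $\cB_0$ of the trivial module. For $A\in\cA^+$ let $\lambda_A\in A$ be the weight linked to $0$, and set
\[
x_A=(\lambda_A+\rho)/l .
\]
Let $\cA^{++}$ be the set of $A$ for which all coordinates of $x_A$ exceed $1$. For a simple root $\alpha$ and $c>1$ we define the strip
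\[
\cA(\alpha,c)=\{A\in\cA^+\setminus\cA^{++}\mid \tw{x_A,\beta^\vee}\ge c\text{ for all simple }\beta\ne\alpha\}.
\]
The symbol $O(1)$ denotes a number or vector bounded in terms of $R$ and $l$ only.

\subsection{Modules for the quantum group}\label{quantum}
We write $L_q(A)$, $\Delta_q(A)$ and $T_q(A)$ for the simple, Weyl and indecomposable tilting modules of highest weight $\lambda_A$. The Loewy length of $M$ is $\LL M$, and $\theta_s$ is the wall-crossing functor. We need the following facts. Numbers refer to the arXiv version of \cite{AK}.

\begin{enumerate}
\item[(Q1)] The indecomposable injectives of $\cB_0$ are the $T_q(A)$ with $A\in\cA^{++}$. They are projective and rigid, with $\LL T_q(A)=2N+1$ and $\LL\Delta_q(A)=N+1$ \cite[3.1, 3.17, 3.26]{AK}.
\item[(Q2)] For all $M\in\cB_0$ and $A\in\cA^+$ we have $\LL\theta_sM\le\LL M+2$ and $\LL T_q(A)\ge 2\LL\Delta_q(A)-1$ \cite[3.15, 3.10]{AK}.
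\item[(Q3)] Let $A<As$ in $\cA^+$. Then $\theta_sL_q(As)=0$. The module $\theta_s\Delta_q(A)\simeq\theta_s\Delta_q(As)$ has simple head, and it has a submodule $\Delta_q(As)$ with quotient $\Delta_q(A)$. There is a map $\Delta_q(A)\to\Delta_q(As)$ which becomes an isomorphism on the $s$-wall \cite[3.4--3.6]{AK}.
\item[(Q4)] The socle of a finite dimensional $U_q$-module equals its socle over the small quantum group $\fu_q$ \cite[3.4]{APW}.
\end{enumerate}

Let $G$ be the complex adjoint group with root system $R$. We write $V(\nu)$ for its irreducible module with extremal weight $\nu$, and $V^{[1]}$ for the Frobenius pull-back of a $G$-module $V$. Lusztig's tensor product theorem shows that, for a fixed $M\in\cB_0$ and dominant $\nu$, all composition factors $L_q(B)$ of $M\otimes V(\nu)^{[1]}$ satisfy $x_B=\nu+O(1)$. It also shows that there is one module $M$ such that each simple module of $\cB_0$ is a summand of some $M\otimes V^{[1]}$.

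\subsection{Perverse coherent sheaves}\label{perv}
Let $\cN\subset\fg$ be the nilpotent cone. The group $\bG=G\times\Gm$ acts on it so that linear functions have degree $2$. Twists are defined by $M\tw{w}_j=M_{j+w}$. For a bounded complex $K$ of $\bG$-equivariant coherent sheaves on $\cN$ we set
\[
H^i(K)=H^i(\cN,K),\quad \hat H^i(K)=H^i(\cN\setminus0,K),\quad \D K=R\mathcal Hom(K,\cO_\cN).
\]
A subscript $j$ denotes the part of \emph{internal degree} $j$.

Let $O=Ge$ be an orbit, of codimension $2a=2a(O)$ in $\cN$. The stabilizer of $e$ in $\bG$ is $\bZ=Z_u\rtimes(Z\times\Gm)$. Here $Z_u$ is unipotent, $Z$ is the centralizer of an $\mathfrak{sl}_2$-triple through $e$, and $\Gm$ is embedded by means of the cocharacter $\chi$ of the triple. We identify equivariant vector bundles on $O$ with $\bZ$-modules. A $Z$-module is regarded as a $\bZ$-module with trivial action of $Z_u$ and $\Gm$.

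A $\bZ$-module $M$ has a minimal extension $K=\IC(O,M)$ for the middle perversity \cite[Section 4]{AB}. It is supported on $\bar O$ and equals $M[-a]$ off the boundary. It is characterized by the conditions that, along each boundary orbit $O'$,
\begin{equation}\label{ic}
\mathcal H^i(K)=0\ \text{ for } i\ge a(O'),\qquad \mathcal H^i_{O'}(K)=0\ \text{ for } i\le a(O').
\end{equation}
We have $H^i(K)=0$ for $i<a$. The symplectic forms on the orbits have degree $2$, so
\begin{equation}\label{dual}
\D\IC(O,M)=\IC(O,M^*\tw{2a}).
\end{equation}
If $O\ne0$, then \eqref{ic} gives $H^i(K)=0$ for $i\ge N$. Together with local duality it also gives
\begin{equation}\label{serre}
H^i(K)_j=\hat H^i(K)_j\simeq\bigl(\hat H^{2N-1-i}(\D K)_{-j-2N}\bigr)^*\qquad\text{for } i<N.
\end{equation}

\subsection{The Springer resolution}
Let $\pi:\tilde\cN\to\cN$ be the Springer resolution and $\mathcal D=D^b\mathrm{Coh}^{\bG}(\tilde\cN)$. We use three theorems.

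\begin{enumerate}
\item[(S1)] (\cite{ABG}; see also \cite[Section 3]{B1}.) There is a triangulated functor $\Phi:\mathcal D\to D^b(\cB_0)$ with $\Phi(\cO)=\C$, $\Phi(K\tw1)\simeq\Phi(K)[1]$ and $\Phi(V\otimes K)\simeq\Phi(K)\otimes V^{[1]}$, which induces isomorphisms
\[
\bigoplus_{i+j=k}\Hom(K,K'[i]\tw j)\simeq\Hom(\Phi K,\Phi K'[k]).
\]
\item[(S2)] (\cite[Theorem 2 and Section 2]{B1}.) The heart of the exotic $t$-structure on $\mathcal D$ has finite length. Its simple objects are the twists of objects $E_A$, $A\in\cA^+$, with $\Phi(E_A)=T_q(A)$. Every $\IC(O,\sigma)$ with $\sigma$ irreducible is a twist of some $R\pi_*E_A$.
\item[(S3)] (\cite[Proposition 2.18]{B2}, \cite[1.5 and 6.2]{BM}.) There is an equivariant tilting bundle $\mathcal E$ on $\tilde\cN$, having $\cO$ as a summand, with the following property. Put $\Lambda=\End(\mathcal E)$. Then $R\Hom(\mathcal E,-)$ identifies $\mathcal D$ with the bounded derived category of finitely generated $\bG$-equivariant $\Lambda$-modules, and the exotic $t$-structure with the middle perverse one.
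\end{enumerate}
(A bundle equivariant for the simply connected cover of $G$ can be made $G$-equivariant by tensoring its summands with suitable representations.)

We view objects of $\mathcal D$ as complexes of $\Lambda$-modules, hence also as complexes on $\cN$. By (S3) the simple objects of the heart are the minimal extensions of the simple $\bZ$-equivariant modules over the fibres $\Lambda_e$. So we may write
\[
E_A=\IC(O_A,M_A),\qquad a(A)=a(O_A).
\]
The complex $R\pi_*E_A$ is a direct summand of this. Since $\pi^!\cO_\cN=\cO_{\tilde\cN}$, Grothendieck duality gives $\D K=R\Hom_\Lambda(K,\Lambda)$ for $K\in\mathcal D$.

By \cite{B3} the orbit $O_A$ corresponds to the two-sided cell of $A$, so that $a(A)$ is the value of Lusztig's $a$-function. We shall not use this.

\section{Loewy structure of tilting modules}

\subsection{Linear complexes}
In this subsection $\Lambda$-modules are finitely generated and $\bG$-equivariant. They have finite dimensional Hom spaces and projective covers. The projectives are the summands of sums of modules $V\otimes\Lambda\tw j$. The simple modules, shifted by $[-N]$, are the simple perverse objects supported at $0$.

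\begin{lemma}\label{zero}
We have $O_A=0$ if and only if $A\in\cA^{++}$.
\end{lemma}

\begin{proof}
Suppose $O_A=0$. For fixed $K\in\mathcal D$ the complex $R\Hom_\Lambda(K,E_A)$ has finite dimensional cohomology. So by (S1) the space $\Hom(\Phi K\otimes V^{[1]},T_q(A)[k])$ vanishes for $k$ beyond a bound independent of $V$. Tilting modules generate $D^b(\cB_0)$, so the same holds with any fixed module in place of $\Phi K$. By the last sentence of \ref{quantum}, $T_q(A)$ has finite injective dimension. As injectives are projective, it is injective.

Conversely, let $T_q(A)$ be injective. Then $\Hom(\Phi\Lambda\otimes V^{[1]},T_q(A)[k])$ vanishes for $k$ outside a finite set independent of $V$. So $H^\bullet(E_A)$ lives in finitely many internal degrees, and it is supported at $0$.
\end{proof}

The simple $\Lambda$-modules are therefore the twists of modules $S_B$, $B\in\cA^+$, such that $\Phi(S_B)$ is the injective hull of $L_q(B)$. Let $Q_B$ be the projective cover of $S_B$.

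\begin{prop}\label{linear}
We have $\Phi(Q_B)=L_q(B)$. The minimal complex $Q^\bullet$ of projectives representing $E_A$ is bounded, and $Q^i$ is a sum of modules $Q_B\tw i$. The total number of summands with label $B$ is $[T_q(A):L_q(B)]$.
\end{prop}

\begin{proof}
By (S1), $\Hom(\Phi Q_B,\Phi S_{B'}[k])$ is $\C$ if $B=B'$ and $k=0$, and is zero otherwise. This proves the first claim. The multiplicity of $Q_B\tw j$ in $Q^i$ is $\dim\Hom(E_A,S_B[-i]\tw j)$. Since $\Phi S_B$ is injective, (S1) shows that it vanishes unless $j=i$, and that the sum over $i$ is as stated.
\end{proof}

After twisting the summands of $\mathcal E$ we may, and do, assume that $\Lambda$ is a sum of untwisted modules $Q_B$. Then $\Phi(V\otimes\Lambda)$ is a module for every $V$. Hence the $Q_B$ are exactly the indecomposable summands of the modules $V\otimes\Lambda$. For dominant $\nu$ we get from \ref{quantum} that
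\begin{equation}\label{label}
Q_B\text{ is a summand of }V(\nu)\otimes\Lambda\ \Longrightarrow\ \nu=x_B+O(1).
\end{equation}
Modules have no negative extensions, so (S1) also gives
\begin{equation}\label{pos}
H^i(E_A)_j=0=H^i(\D E_A)_j\qquad\text{if } i+j<0.
\end{equation}

\begin{defn}
A \emph{linear class of degree $i$} of a complex $K$ is a non-zero element of $H^i(K)_{-i}$.
\end{defn}

Thus $E_A$ has a linear class of degree $i$ if and only if $\Hom(Q_B[-i]\tw i,E_A)\ne0$ for some $B$. Likewise $\D E_A$ has one if and only if $\Hom(E_A,Q_B[i]\tw{-i})\ne0$ for some $B$. In both cases $L_q(B)$ is a composition factor of $T_q(A)$. By \eqref{label},
\begin{equation}\label{types}
V(\nu)\subset H^i(E_A)_{-i}\ \text{ or }\ V(\nu)^*\subset H^i(\D E_A)_{-i}\ \Longrightarrow\ \nu\in\conv(x_A)+O(1).
\end{equation}

\subsection{Socle and radical series}

\begin{prop}\label{crit}
Let $A\in\cA^+$ and $T=T_q(A)$.
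\begin{enumerate}
\item[i)] Let $b\ge0$, and suppose that neither $E_A$ nor $\D E_A$ has a linear class of degree less than $b$. Then $\soc^jT\subset\rad^{2b+1-j}T$ for $0\le j\le 2b+1$. In particular $\LL T\ge 2b+1$, and $T$ is rigid if equality holds.
\item[ii)] Suppose $A\notin\cA^{++}$. Then $\LL T\le 2N-1$. If equality holds and $E_A$ has a linear class of degree less than $N-1$, then $T$ is not rigid.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q^{\ge i}$ and $Q^{\le i}$ be the naive truncations of $Q^\bullet$. By Proposition \ref{linear} each $\Phi(Q^i[-i])$ is a semisimple module. Hence the $T^i=\Phi(Q^{\ge i})$ form a decreasing filtration of $T$ by submodules, with these layers, and $T/T^{i+1}=\Phi(Q^{\le i})$.

i) By (S1),
\[
\Hom(L_q(B),T/T^{i+1})=\bigoplus_k\Hom(Q_B[-k]\tw k,Q^{\le i}).
\]
The terms with $k>i$ vanish. The terms with $k<i$ do not change when $Q^{\le i}$ is replaced by $E_A$, so they vanish if $i\le b$. The maps with $k=i$ factor through $Q^i[-i]$. Thus $\soc(T/T^{i+1})=T^i/T^{i+1}$ for $i\le b$. Induction on $j$ gives $\soc^jT\subset T^{b+1-j}$.

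Dually, $\Hom(T^i,L_q(B))$ is the sum of the spaces $\Hom(Q^{\ge i},Q_B[-k]\tw k)$ with $k\ge i$. A non-zero term with $k>i$ gives a linear class of $\D E_A$ of degree $-k$. So for $i\ge-b$ all maps $T^i\to L_q(B)$ factor through $T^i/T^{i+1}$, and $\rad T^i=T^{i+1}$. We obtain
\[
\soc^jT\subset T^{b+1-j}=\rad^{2b+1-j}T^{-b}\subset\rad^{2b+1-j}T .
\]
Taking $j=2b$ shows that $\soc^{2b}T\ne T$. If $\LL T=2b+1$, the opposite inclusions hold automatically.

ii) By Lemma \ref{zero} we have $H^i(E_A)=H^i(\D E_A)=0$ for $i\ge N$. The last non-zero term of a minimal complex of projectives carries cohomology. Applying this to $Q^\bullet$ and to $\Hom_\Lambda(Q^\bullet,\Lambda)$ gives $Q^i=0$ for $|i|\ge N$. Hence $\LL T\le2N-1$ and $\rad^{2N-2}T\subset T^{N-1}$.

The maps $L_q(B)\to T$ which factor through $T^{N-1}$ lie in the summand $k=N-1$ of $\bigoplus_k\Hom(Q_B[-k]\tw k,E_A)$. So a linear class of smaller degree shows that $\soc T\not\subset T^{N-1}$. Then $\soc T\ne\rad^{2N-2}T$.
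\end{proof}

\begin{thm}\label{afunction}
Let $A\in\cA^+$ and $a=a(A)$. Then
\[
\soc^jT_q(A)\subset\rad^{2a+1-j}T_q(A)\qquad\text{for } 0\le j\le2a+1 .
\]
In particular $\LL T_q(A)\ge2a+1$, and $T_q(A)$ is rigid if equality holds.
\end{thm}

\begin{proof}
Neither $E_A$ nor $\D E_A$ has cohomology in degrees less than $a$. Apply Proposition \ref{crit} i) with $b=a$.
\end{proof}

\subsection{Highest weights}
Fix an orbit $O=Ge$ and a maximal torus $T_e$ of $Z$. The centralizer of $T_e$ in $G$ is a Levi subgroup with connected centre $T_e$, and its Lie algebra contains the $\mathfrak{sl}_2$-triple. After conjugation, $T_e$ and $\chi$ lie in the standard maximal torus. Let $R_e\subset R$ be the root system of this Levi subgroup.

We regard the weights of $T_e$ as elements of $R_e^\perp\subset X_{\mathbb R}$. Restriction of weights is then the orthogonal projection $\pr$ onto $R_e^\perp$, which is the average over the Weyl group of $R_e$. The extremal weights of an irreducible $Z$-module $\sigma$ are $W$-conjugate. Let $\mu(\sigma)$ be their dominant conjugate.

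The next proposition is a coarse version, for the objects $E_A$, of the Lusztig--Vogan correspondence.

\begin{prop}\label{position}
There is a finite dimensional $\bZ$-module $M_0$ with the following property. For each $A$ with $O_A=O$ there is an irreducible $Z$-module $\sigma_A$ such that
\begin{enumerate}
\item[i)] $\mu(\sigma_A)=x_A+O(1)$;
\item[ii)] $E_A$ is a summand of $\IC(O,M_0\otimes\sigma_A)$, and $\D E_A$ is a summand of $\IC(O,M_0\otimes\sigma_A^*)$.
\end{enumerate}
\end{prop}

\begin{proof}
A simple $\bZ$-equivariant $\Lambda_e$-module is semisimple over $\Lambda_e$, and also as a $Z_u$-equivariant $\Lambda_e$-module, because the socles in question are $\bZ$-stable. The algebra $\Lambda_e$ is finite dimensional. So there is a finite list of simple equivariant modules such that for each $A$ some $M$ on the list has $\Hom_{\Lambda_e}(M,M_A)\ne0$.

Choose an irreducible $\bZ$-submodule $\sigma\tw w$ of this Hom space and set $\sigma_A=\sigma$. The evaluation map
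\begin{equation}\label{eval}
M\otimes\sigma\tw w\to M_A
\end{equation}
is onto. It splits $Z_u$-equivariantly, and hence $\bZ$-equivariantly, since $\bZ/Z_u$ is reductive. Let $\mu$ be a highest weight of $\sigma$ for $Z^\circ$. In view of \eqref{dual} it remains to prove i) and that $w=O(1)$.

\emph{Step 1: $\mu\in\conv(x_A)+O(1)$.} Since $\sigma\tw w\subset M^*\otimes M_A$, the module $M_A$ has a $T_e$-weight $\mu+O(1)$. By \eqref{eval} all its $\Gm$-weights are $-w+O(1)$. Near $e$ the complex $Q^\bullet$ has cohomology only in degree $a$, so $M_A=H^a(\Lambda_e\otimes_\Lambda Q^\bullet)$. By Proposition \ref{linear} and \eqref{label}, $M_A$ is thus a subquotient of a sum of modules $V(\nu)\otimes\Lambda_e\tw a$ with $\nu\in\conv(x_A)+O(1)$. So there is a weight $\xi$ with
\begin{equation}\label{xi}
\xi\in\conv(x_A)+O(1),\qquad \pr\xi=\mu+O(1),\qquad |w|=|\tw{\xi,\chi}|+O(1).
\end{equation}
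As $\pr$ maps $\conv(x_A)$ into itself, the claim follows.

\emph{Step 2: $x_A\in\conv(\mu)+O(1)$.} Choose $\nu\in\Z R\cap R_e^\perp$, dominant for $Z^\circ$, with $\nu=\mu+O(1)$. Among the $T_e$-weights of $V(\nu)$ the weight $\nu$ has maximal norm. So $V(\nu)$ contains the irreducible $Z^\circ$-module of highest weight $\nu$. By \cite{PRV}, $V(\nu)^*\otimes\sigma$ then contains the irreducible $Z^\circ$-module with extremal weight $\mu-\nu$. Hence $\sigma$ occurs in $V(\nu)\otimes\sigma'$ for an irreducible $Z$-module $\sigma'$ from a finite set.

By \eqref{eval}, a twist of $M_A$ is therefore a composition factor of $V(\nu)\otimes M_{A'}$, where $A'$ lies in a finite set and $O_{A'}=O$. So a twist of $E_A$ is a composition factor of the perverse object $K=V(\nu)\otimes E_{A'}$.

Among the labels $B$ of composition factors of $K$ with $\lambda_B\ge\lambda_A$, choose one with $\lambda_B$ maximal. Consider the functors $\bigoplus_j\Hom(-,S_B[i]\tw j)$. By Proposition \ref{linear} they vanish on all composition factors of $K$ with labels other than $B$. On the twists of $E_B$ they are non-zero for exactly one $i$. Nothing can cancel in the long exact sequences, so for this $i$ the functor is non-zero on $K$. Thus $L_q(B)$ is a composition factor of $\Phi K=T_q(A')\otimes V(\nu)^{[1]}$. The claim follows, since $x_A\in\conv(x_B)$.

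Steps 1 and 2 give i), by pairing with the fundamental coweights.

\emph{Step 3: $w=O(1)$.} Choose a positive system for which $\mu$ is dominant. Let $f$ be the sum of the fundamental coweights belonging to the simple roots not orthogonal to $\mu$. Then $f$ vanishes on $R_e$, so $f\circ\pr=f$. The set $\mu-\conv(\mu)$ lies in the cone spanned by the positive roots not orthogonal to $\mu$, and $f$ is positive on these roots. By \eqref{xi} and i) we have $\xi\in\conv(\mu)+O(1)$ and $f(\mu-\xi)=O(1)$. Hence $\xi=\mu+O(1)$. Since $\tw{\mu,\chi}=0$, we get $w=O(1)$.
\end{proof}

\section{Cohomology on the orbits of root vectors}

For a regular weight $\xi$ let $V[\xi]$ be the irreducible module whose highest weight plus $\rho$ is conjugate to $\xi$ under the Weyl group.

\subsection{Long roots}
Let $H$ be any connected simple group, with highest root $\vartheta$. Let $e=e_{-\vartheta}$ be a root vector, $2r=\dim He$, and $Z$ the reductive centralizer of $e$ in $H$. Let $\sigma$ be an irreducible $Z$-module with highest weight $\mu\in\vartheta^\perp$, and put $\hat\mu=\mu+\rho_Z$. The roots $\beta$ with $\tw{\beta,\vartheta^\vee}=1$ form $r-1$ pairs $\{\beta,\vartheta-\beta\}$. To each pair we attach the \emph{threshold}
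\[
t=4\,|(\hat\mu,\beta)|/(\vartheta,\vartheta).
\]
Thresholds are counted with multiplicity.

\begin{lemma}\label{bott}
The cohomology $H^\bullet(He,\sigma)$ is the sum of the modules $V[\hat\mu+m\vartheta/2]$, where $m$ runs through the integers of one parity for which this weight is regular. The summand indexed by $m$ has internal degree $m-r$. Its cohomological degree is
\[
r-1-\#\{t<m\}\ \text{ if } m>0,\qquad r+\#\{t<|m|\}\ \text{ if } m<0 .
\]
\end{lemma}

\begin{proof}
Let $P$ be the stabilizer of the line $\C e$. Then $He\to H/P$ is an affine map with fibre $H_0/Z$, where $H_0=Z\cdot\vartheta^\vee(\Gm)$ is the Levi factor of $P$. The direct image of $\sigma$ is the sum of the irreducible $H_0$-modules extending $\sigma$. These have highest weights $\mu+j\vartheta/2$, where the parity of $j$ is given by the action of $\vartheta^\vee(-1)$ on $\sigma$, and $j$ is the internal degree.

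We have $\rho=\rho_Z+r\vartheta/2$, so put $m=j+r$. Up to a positive factor, the inner products of $\hat\mu+m\vartheta/2$ with the two roots of a pair are $m\pm t$. Its inner product with $\vartheta$ has the sign of $m$. Now apply Bott's theorem.
\end{proof}

\subsection{Short roots in types $C_n$ and $F_4$}\label{short}
Let $R$ be of type $C_n$, $n\ge2$, or $F_4$, and let $O$ be the orbit of a short root vector. Its boundary consists of $0$ and the orbit $O'$ of $e'=e_{-\vartheta}$. The reductive centralizer of $e'$ is $Z'=Sp_{2r'}$. Let $\vartheta'$ be its highest root. We have $\dim O'=2r$ and $\dim O=2r+2r'$, so that $r+r'=N-a$ with $a=a(O)$. The data are as follows.
\[
\begin{array}{c|cccc|c}
 &\vartheta&\vartheta'&r&r'&Z^\circ\\ \hline
C_n&2\epsilon_1&2\epsilon_2&n&n-1&(SO_2\times Sp_{2n-4})/\pm1\\
F_4&\epsilon_1+\epsilon_2&\epsilon_1-\epsilon_2&8&3&Spin_6
\end{array}
\]
We take $e=e_{-\vartheta}+e_{-\vartheta'}\in O$. The grading of $\fg$ by $\chi=\vartheta^\vee+\vartheta'^\vee$ lies in degrees $-2,\dots,2$. The Levi subgroup $G_0$ acts by similitudes on the quadratic space $\fg_{-2}$, of dimension $3$ or $7$, in which $e$ is anisotropic. The group $Z$ has two components. The element $z=\vartheta'^\vee(-1)$ of $Z$ has determinant $-1$ on $\fg_{-2}$, so $z\notin Z^\circ$.

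We consider the irreducible $Z$-modules $\sigma$ induced from the following irreducible $Z^\circ$-modules. They are self-dual.

In type $C_n$ the highest weight is $(k;\eta)$, where $k>0$, $\eta=(\eta_1,\dots,\eta_{n-2})$ is dominant and $k+\sum\eta_j$ is even. Then $\mu(\sigma)$ is conjugate to $(k/2,k/2,\eta)$. We put $\hat\eta=\eta+(n-2,\dots,1)$.

In type $F_4$ the highest weight is $\kappa=(\kappa_1\ge\kappa_2\ge\kappa_3>0)$, and $\mu(\sigma)$ is conjugate to $(0,\kappa)$. Here we let $\eta$ run through the highest weights of the restriction to $Spin_5$. These are given by
\begin{equation}\label{interlace}
\kappa_1\ge\eta_1\ge\kappa_2\ge\eta_2\ge\kappa_3,\qquad \eta_j\equiv\kappa_1 \bmod\Z,
\end{equation}
each with multiplicity one. We put $\hat\eta=\eta+(3/2,1/2)$.

To $\sigma$ we attach two kinds of \emph{terms}. Each is a module $V[\xi]$, with $\xi\in\rho+\Z R$ regular, placed in a cohomological degree $i$ and an internal degree $j$.

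\emph{Open terms.} There is one for each occurrence of $\sigma$ in an irreducible $G_0$-module of highest weight $\xi-\rho$. Its degrees are
\begin{equation}\label{open}
j=\tw{\xi,\chi}-N+a,\qquad i=a+\#\{\beta\in R\mid\tw{\beta,\chi}>0>(\xi,\beta)\}.
\end{equation}
The branching rules for $SO_2\subset GL_2$ and $Spin_6\subset Spin_7$ give
\begin{equation}\label{branch}
\begin{array}{lll}
C_n:& \xi=(y_1,y_2,\hat\eta),\quad y_1-y_2>k,&\tw{\xi,\chi}=y_1+y_2;\\
F_4:& \xi=(y_1,y_2,y_3,y_4),\quad y_2>y_3>y_4>\kappa_3,&\tw{\xi,\chi}=2y_1 .
\end{array}
\end{equation}

\emph{Boundary terms.} There is one for each triple $(m,m',\eta)$ with $m,m'\in\Z$ and $m'>0$ such that $\xi=(0,0,\hat\eta)+(m\vartheta+m'\vartheta')/2$ is regular and lies in $\rho+\Z R$. Its degrees are
\begin{equation}\label{bdry}
j=m-m'-N+a,\qquad i=N+\#\{t'<m'\}-\#\{t<m\}\quad\text{if } m>0 .
\end{equation}
If $m<0$, then $j$ is given by the same formula and $i>N$. Here $t'$ and $t$ run through the following lists.
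\[
\begin{array}{c|c|c}
 &t'&t\\ \hline
C_n&\hat\eta_1,\dots,\hat\eta_{n-2}&m',\ \hat\eta_1,\dots,\hat\eta_{n-2}\\
F_4&\hat\eta_1\pm\hat\eta_2&m',\ \hat\eta_1\pm\hat\eta_2,\ |m'\pm2\hat\eta_1|,\ |m'\pm2\hat\eta_2|
\end{array}
\]

If the composition factors of a $\bZ$-module $M$ are twists of such modules $\sigma$, then the terms of $M$ are those of its composition factors, twisted accordingly.

\begin{lemma}\label{terms}
Let $K=\IC(O,M)$ for such an $M$. Each irreducible $\bG$-constituent of $\hat H^i(K)$ is isomorphic to a term of cohomological degree $i$. A term of cohomological degree $i$ occurs in $\hat H^i(K)$ if no other term is isomorphic to it as a $\bG$-module.
\end{lemma}

\begin{proof}
The orbit $O'$ is closed in $\cN\setminus0$, and we have a long exact sequence
\[
\cdots\to H^i_{O'}(\cN\setminus0,K)\to\hat H^i(K)\to H^{i-a}(O,M)\to\cdots .
\]
Let $P$ be the parabolic subgroup with Lie algebra $\fg_{\le0}$. The orbit $O$ fibres over $G/P$ with affine fibre $G_0/Z$, on which the unipotent radical of $P$ acts trivially. Also $\tw{\rho,\chi}=r+r'$. So Bott's theorem shows, as in Lemma \ref{bott}, that $H^{\bullet-a}(O,\sigma)$ is the sum of the open terms.

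The left hand group is computed by a spectral sequence from the cohomology of the sheaves $\mathcal H^d_{O'}(K)$. Each of these has an exhaustive increasing filtration whose layers are irreducible equivariant bundles on $O'$. Let $\Sigma$ be the Slodowy slice at $e'$. The map $G\times\Sigma\to\fg$ is smooth, so restriction to $\Sigma$ is exact on equivariant sheaves and commutes with local cohomology. The layers are therefore given by the irreducible constituents of the $Z'\times\Gm$-module $H^d_{\{e'\}}(\Sigma,K|_\Sigma)$. By \eqref{ic} this module is zero for $d\le a+r'$, and for $d>a+r'$ it is
\[
H^{d-1-a}(\Sigma\cap O,M).
\]

The variety $\Sigma\cap\bar O$ is irreducible of dimension $2r'$ \cite{KP,FJLS}. It contains $e'+\overline{Z'e_{-\vartheta'}}$, and so equals it. Thus $\Sigma\cap O$ is the minimal orbit of $Z'$. The reductive centralizer of $e_{-\vartheta'}$ in $Z'$ is $\{1,z\}\times Sp_{2r'-2}$. As $z\notin Z^\circ$, the restriction of $\sigma$ to this group contains the module of highest weight $\eta$ once with each sign of $z$, for each $\eta$ as above.

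Apply Lemma \ref{bott} to $Z'$. Since $d-1-a\ge r'$, exactly the summands with negative index $-m'$ appear, and both parities of $m'$ occur. We get the $Z'$-modules $V[\hat\eta+m'\vartheta'/2]$, in internal degree $-m'-r'$ and with
\[
d=a+r'+1+\#\{t'<m'\}.
\]
Now apply Lemma \ref{bott} to $G$ and the corresponding bundles on $O'$. Their thresholds are the numbers $t$ in the table. The parity of $m$ is the one for which $\xi\in\rho+\Z R$; it is unique because $\vartheta/2\notin\Z R$. Adding the degrees gives the boundary terms.

All maps in the exact sequences and the spectral sequence are $\bG$-equivariant, and cohomology commutes with direct limits. Both assertions follow.
\end{proof}

\section{Rigidity}

\begin{thm}\label{main}
There is a constant $c$ with the following property. Let $\alpha$ be a simple root which is not exceptional, and let $A\in\cA^+$ satisfy $\tw{x_A,\beta^\vee}\ge c$ for all simple $\beta\ne\alpha$. Then $T_q(A)$ is rigid. Its Loewy length is $2N+1$ if $A\in\cA^{++}$ and $2N-1$ otherwise.
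\end{thm}

\begin{proof}
By (Q1) we may assume $A\in\cA(\alpha,c)$. A quantity will be called \emph{large} if it tends to infinity with $c$, uniformly in $A$.

Let $O=O_A$, $a=a(O)$, $\sigma=\sigma_A$ and $\mu=\mu(\sigma)$. By Proposition \ref{position} i), $|(\mu,\beta)|$ is large for all roots $\beta\ne\pm\alpha$. But $\mu$ is orthogonal to a conjugate of $R_e$, and $e\ne0$ by Lemma \ref{zero}. So $(\mu,\alpha)=0$ and $O=Ge_\alpha$.

By Proposition \ref{crit}, with $b=N-1$, it suffices to show that $E_A$ and $\D E_A$ have no linear class of degree $i\le N-2$. Such a class has bounded internal degree. By Proposition \ref{position} ii) the two complexes can be treated alike, with $\sigma^*$ in place of $\sigma$ for the second. We write the argument for $E_A$, and put $K=\IC(O,M_0\otimes\sigma)$.

The composition factors of $M_0\otimes\sigma$ are bounded twists of irreducible $Z$-modules whose highest weights differ from that of $\sigma$ by $O(1)$.

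\medskip
\emph{Case 1: $\alpha$ is long.} This includes the simply laced types. Here $O$ is the minimal orbit, $a=N-r$, and $H^i(K)=H^{i-a}(O,M_0\otimes\sigma)$ by \eqref{serre}. All thresholds of all composition factors are large. By Lemma \ref{bott}, cohomology of bounded internal degree occurs only for $i-a\in\{r-1,r\}$. So there is none for $i\le N-2$.

\medskip
\emph{Case 2: $\alpha$ is short and $R$ is $B_n$, $n\ge3$, or $G_2$.} We use shared orbits. Embed $G$ in $\tilde G=SO_{2n+2}$, respectively $SO_7$, and let $\tilde O$ be the minimal orbit of $\tilde G$. By \cite{BK}, respectively \cite{LS}, the projection $\tilde\fg\to\fg$ restricts to a finite surjection
\[
f:\tilde O\to\bar O\setminus0
\]
of degree $2$, respectively $1$. In particular $\dim\tilde O=2(N-a)$. The complement of $O$ in $\bar O\setminus0$ is the minimal orbit of $G$, which has codimension $2$.

We first find an irreducible $\tilde G\times\Gm$-equivariant bundle $\mathcal S$ on $\tilde O$, with large thresholds, such that $\sigma$ is a summand of $(f_*\mathcal S)|_O$. Take $x\in f^{-1}(e)$. Its reductive centralizer in $\tilde G$ is $SL(\im x)\times SO(\ker x/\im x)$.

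In type $B_n$ the group $Z^\circ=SO_{2n-2}$ maps isomorphically onto the second factor, and $\Gm\subset\bZ$ maps trivially to it. Let $\mathcal S$ be given by a $Z^\circ$-constituent of $\sigma$, with trivial action of the first factor. Its thresholds are $2\mu_j+O(1)$, where $\mu=(\mu_1,\dots,\mu_{n-1},0)$.

In type $G_2$ the group $Z$ is a long root $SL_2$, and $\sigma=S^k\C^2$ with $k$ large. As a $Z$-module, $\C^7$ is the sum of two copies of $\C^2$ and three trivial modules. So $Z$ acts trivially on the three-dimensional orthogonal space $\ker x/\im x$ and maps isomorphically onto the first factor. The group $\Gm\subset\bZ$ commutes with $Z$, so it maps trivially to that factor. Let $\mathcal S$ be given by the module $S^k\C^2$ of the first factor. Its thresholds are $k$, $k+1$ and $k+2$.

In both types Lemma \ref{bott} gives
\begin{equation}\label{van}
H^p(\tilde O,\mathcal S)_j=0\qquad\text{for } p\le N-a-2\text{ and } j=O(1).
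\end{equation}

Let $\mathcal F$ be the direct image on $\tilde O$ of the bundle $f^*M_0$ on $f^{-1}O$. It is a reflexive coherent sheaf on a smooth variety, so it is locally free outside a $G$-stable set of codimension at least $3$. All $G$-orbits in $\tilde O$ have codimension at most $2$. Hence $\mathcal F$ is a vector bundle. By \eqref{ic}, the restriction of $K[a]$ to $\cN\setminus0$ is the underived direct image of $M_0\otimes\sigma$ from $O$. It is therefore a summand of $f_*(\mathcal F\otimes\mathcal S)$.

The variety $\tilde O$ is quasi-affine, so $\mathcal F^*$ has a $\Gm$-equivariant left resolution by finite sums of twists of $\cO$. Dualizing gives a resolution $0\to\mathcal F\to\mathcal L^0\to\mathcal L^1\to\cdots$ by such sums, which does not depend on $A$. The group $H^p(\mathcal F\otimes\mathcal S)$ is filtered by subquotients of the groups $H^{p-d}(\mathcal L^d\otimes\mathcal S)$ with $0\le d\le p$. So \eqref{van} holds for $\mathcal F\otimes\mathcal S$ too. By \eqref{serre}, $H^i(K)$ vanishes in bounded internal degrees for $i\le N-2$.

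\medskip
\emph{Case 3: $R$ is $C_n$, $n\ge2$, and $\alpha=\alpha_{n-1}$.} In the notation of \ref{short} we have $\mu=(\eta,k/2,k/2)$, where $k$ and all $\eta_j-k/2$ are large.

Consider a term $V(\nu)$ of $M_0\otimes\sigma$ of bounded internal degree, with $\nu$ dominant and $\nu\in\conv(\mu)+O(1)$. Its weight has the form $\xi=(y_1,y_2,\eta+O(1))$, where $(y_1,y_2)=(m,m')$ for a boundary term. The bound on the internal degree gives $|y_1|=|y_2|+O(1)$. Comparing the sums of the entries of $\nu$ and $\mu$ then gives $|y_1|\le k/2+O(1)$. So $|y_1|$ and $|y_2|$ are smaller than all other entries of $\xi$. There are three possibilities.
\begin{enumerate}
\item[(a)] It is a boundary term with $m>0$. Then $i\in\{N-1,N\}$ by \eqref{bdry}.
\item[(b)] It is a boundary term with $m<0$. Then $i>N$. Moreover $m$ and $m'$ are bounded, since $m-m'$ is. So the last entry of $\nu$ is bounded.
\item[(c)] It is an open term. By \eqref{branch} both $y_1$ and $-y_2$ equal $k/2+O(1)$, so the last entry of $\nu$ is large. The roots counted in \eqref{open} are the $2n-4$ roots $\epsilon_1-\epsilon_j$, $\epsilon_2-\epsilon_j$ with $j\ge3$, the root $2\epsilon_2$, and possibly $\epsilon_1+\epsilon_2$. So $i\le a+2n-2=N-1$.
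\end{enumerate}

Suppose now that $V(\nu)\subset H^i(E_A)_{-i}$ with $i\le N-2$. By \eqref{types} we have $\nu\in\conv(\mu)+O(1)$. By Lemma \ref{terms} the module $V(\nu)$ is a term of kind (c), so the last entry of $\nu$ is large. On the other hand, \eqref{serre} shows that $V(\nu)^*=V(\nu)$ occurs in $\hat H^{2N-1-i}(\D E_A)$ in bounded internal degree. Since $\sigma^*=\sigma$, the complex $\D E_A$ is also a summand of $K$. As $2N-1-i>N$, this occurrence is a term of kind (b), so the last entry of $\nu$ is bounded. This is a contradiction.

\medskip
The three cases cover all non-exceptional simple roots.
\end{proof}

\section{Non-rigid tilting modules}

\subsection{Loewy lengths}

\begin{lemma}\label{onewall}
Let $\alpha$ be any simple root and let $A\in\cA(\alpha,h)$. Then $\LL T_q(A)=2N-1$.
\end{lemma}

\begin{proof}
We claim that for $B<Bs$ in $\cA^+$,
\begin{equation}\label{mono}
\LL\Delta_q(B)\le\LL\Delta_q(Bs)\le\LL\Delta_q(B)+1.
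\end{equation}
Put $Y=\theta_s\Delta_q(B)$. By (Q3) we have $\Delta_q(Bs)\subset\rad Y$, so (Q2) gives the second inequality.

Let $m=\LL\Delta_q(Bs)$. As $Y\simeq\theta_s\rad\Delta_q(Bs)$, we have $\LL Y\le m+1$. So $\rad^m\Delta_q(B)$ is a quotient of $\rad^mY\subset\soc Y$. By adjunction, $\theta_s$ kills no simple submodule of $Y$. The map $\Delta_q(B)\to\Delta_q(Bs)$ of (Q3) is therefore injective on $\rad^m\Delta_q(B)$. It sends this submodule into $\rad^m\Delta_q(Bs)=0$. This proves \eqref{mono}.

Let $B$ be the alcove adjacent to $C+l\rho$ across the hyperplane $\tw{x,\alpha^\vee}=1$. By (Q1) and \eqref{mono}, $\LL\Delta_q(B)\ge N$. No hyperplane orthogonal to $\alpha$ separates $B$ from $A$, and $\tw{x_B,\beta^\vee}<h\le\tw{x_A,\beta^\vee}$ for all positive roots $\beta\ne\alpha$. So a minimal gallery from $B$ to $A$ goes up at each step, and $\LL\Delta_q(A)\ge N$. Now apply (Q2) and Proposition \ref{crit} ii).
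\end{proof}

\begin{lemma}\label{twowalls}
If two coordinates of $x_A$ are less than $1$, then $\LL\Delta_q(A)\le N-1$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_A$ and let $v$ be a highest weight vector of $\Delta_q(A)$. By (Q4) we have $\LL\Delta_q(A)=\LL\fu_qv$.

Let $Y$ be the baby Verma module for $\fu_q$ of highest weight $\lambda$. It embeds in the Weyl module $\Delta_q(\lambda+l\rho)$. Indeed, $\fu_q^-$ acts freely on the highest weight vector of that module, as one sees by mapping it to $\Delta_q((l-1)\rho)\otimes\Delta_q(\lambda+\rho)$. So $\LL Y\le N+1$ by (Q1).

By assumption there are $i\ne j$ such that $k_i=\tw{\lambda+\rho,\alpha_i^\vee}$ and $k_j=\tw{\lambda+\rho,\alpha_j^\vee}$ are less than $l$. Identify $Y$ with $\fu_q^-$. We have surjections of $\fu_q$-modules
\[
Y\to Y'=\fu_q^-/\fu_q^-F_i^{k_i}\to\fu_qv .
\]
Both have non-zero kernel, the second because it kills $F_j^{k_j}$. By the PBW theorem, $Y'\simeq\fu_q^-F_i^{l-k_i}\subset\fu_q^-$ as a $\fu_q^-$-module. Since $\fu_q^-$ is a local Frobenius algebra, $Y$ and $Y'$ have simple socles. Each of the two maps therefore kills the socle and lowers the Loewy length.
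\end{proof}

\subsection{Alcoves near two walls}

\begin{prop}\label{pairs}
Let $\beta$ be a simple root with two neighbours $\alpha,\alpha'$ in the Dynkin diagram, and let $m\ge2$ be an integer. Let $y$ be a generic point of the hyperplane $\tw{x,\beta^\vee}=m+1$ whose coordinates at $\alpha$ and $\alpha'$ lie in $(0,1)$ and whose other coordinates exceed $1$. Let $A$ be the alcove having $ly-\rho$ on an upper wall. Then $T_q(A)$ is not rigid.
\end{prop}

\begin{proof}
Let $s$ be the type of that wall, so that $A<As$. Let $B$ be the reflection of $A$ in the hyperplane $\tw{x,\beta^\vee}=m$, so $x_B=s_\beta x_A+m\beta$. This reflection takes $y$ to $y-\beta$, whose coordinate at $\beta$ is $m-1\ge1$ and whose other coordinates exceed $1$. Hence $B\in\cA^{++}$, and $Bs$ is dominant with $Bs<B$.

The length of a dominant alcove is $\ell(A)=\sum_{\gamma>0}\lfloor\tw{x_A,\gamma^\vee}\rfloor$. Since $s_\beta$ permutes the positive roots other than $\beta$, we find
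\[
\ell(B)=\ell(A)-(2m+1)+2m=\ell(A)-1 .
\]
So $A$ covers $B$ in the Bruhat order, and the antispherical Kazhdan--Lusztig polynomial $n_{B,A}$ equals $v$. By Soergel's character formula \cite{S1,S2}, the coefficient of $v$ in $n_{B,A}$ is the multiplicity of $T_q(B)$ as a summand of $\theta_sT_q(A)$. Thus (Q1) and (Q2) give $\LL T_q(A)\ge2N-1$.

Put $d=\LL\Delta_q(A)$. The composition factor $L_q(A)$ occurs once in $T_q(A)$. It lies in $\soc^d/\soc^{d-1}$, because the highest weight vector generates $\Delta_q(A)$. By self-duality it lies in $\rad^{d-1}/\rad^d$. If $T_q(A)$ were rigid, we would get $\LL T_q(A)=2d-1$. But $2d-1\le2N-3$ by Lemma \ref{twowalls}.
\end{proof}

\subsection{The exceptional walls}

\begin{thm}\label{bad}
Let $\alpha$ be exceptional and $c\ge h$. There is $\delta>0$ such that, for all sufficiently large $t$, at least $\delta t^{n-1}$ alcoves $A\in\cA(\alpha,c)$ with $|x_A|\le t$ have $T_q(A)$ non-rigid.
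\end{thm}

\begin{proof}
We use the notation of \ref{short}. Consider the modules $\sigma$ for which $\mu(\sigma)$ is orthogonal to $\alpha$ and has all its other coordinates sufficiently large. In type $C_n$ we require in addition that $k$ and $\sum\eta_j$ be odd. In type $F_4$ we require $\kappa_j\in\frac12+\Z$. The number of such $\sigma$ with $|\mu(\sigma)|\le t$ is at least a positive multiple of $t^{n-1}$ for large $t$.

Put $K=\IC(O,\sigma)$. We claim that
\begin{equation}\label{class}
H^{N-2}(K)_{2-N+a}\ne0 .
\end{equation}
The terms of this internal degree are the boundary terms with $m-m'=2$ and the open terms with $\tw{\xi,\chi}=2$. By Lemma \ref{terms} and \eqref{serre} it suffices to find one such term with $i=N-2$ whose weight $\xi$ is not $W$-conjugate to that of any other.

\emph{Type $C_n$.} As $\alpha\ne\alpha_{n-1}$, the smallest entry of $\mu(\sigma)$ is $\eta_{n-2}$. Put $u=\hat\eta_{n-2}$. Then $2\le u\le k/2$, and $\hat\eta_j>u+1$ for $j<n-2$. Take $m=u+1$ and $m'=u-1$, so that
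\[
\xi=(u+1,u-1,\hat\eta).
\]
This weight is regular, and it lies in $\rho+\Z R$ because $\sum\eta_j$ is odd. No threshold $t'$ is less than $m'$. The thresholds less than $m$ are $m'$ and $u$. So $i=N-2$.

Any term with a conjugate weight $(y_1,y_2,\hat\eta)$ has $\{|y_1|,|y_2|\}=\{u+1,u-1\}$. A boundary term with this property and $m-m'=2$ is the given one. An open term is impossible, since \eqref{branch} gives $|y_1|+|y_2|>k\ge2u$.

\emph{Type $F_4$.} We have $\kappa_1>\kappa_2$ and $\kappa_3\ge5/2$. Take $\eta=(\kappa_2+1,\kappa_2)$, $m=3$ and $m'=1$. Put $u=\kappa_2+1/2$, an integer with $u\ge3$. Then
\[
\xi=(2,1,u+2,u),
\]
which is regular and lies in $\rho+\Z R$. The thresholds $t'$ are $2$ and $2u+2$, so none is less than $m'$. The thresholds less than $m$ are $1$ and $2$. So $i=N-2$.

The root $\epsilon_2$ is the only short root $\gamma$ with $\tw{\xi,\gamma^\vee}=2$. Indeed, the roots $\frac12(\pm1,\pm1,\pm1,\pm1)$ give odd values, and the other roots $\pm\epsilon_j$ give $-2$ or values of modulus at least $4$. The stabilizer of $\epsilon_2$ in $W$ is the group of signed permutations of the other three entries.

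A boundary term with $m-m'=2$ has weight $(m'+1,1,\hat\eta'_1,\hat\eta'_2)$, and $\hat\eta'_1>\hat\eta'_2\ge3$ by \eqref{interlace}. An element of $W$ carrying this weight to $\xi$ must fix $\epsilon_2$. This forces $m'=1$ and $\eta'=\eta$. An open term with $\tw{\xi,\chi}=2$ has weight $(1,y_2,y_3,y_4)$ with $y_2>y_3>y_4>5/2$. By the same argument it could be conjugate to $\xi$ only if $y_4=2$, which is impossible.

This proves \eqref{class}. By (S2) there are $A$ and $w$ with $R\pi_*E_A=K\tw w$. So $K\tw w$ is a summand of $E_A$. By \eqref{dual} and the self-duality of $\sigma$, the complex $K\tw{2a-w}$ is a summand of $\D E_A$. Applying \eqref{pos} to the class \eqref{class} in these two complexes gives $a-w\ge0$ and $w-a\ge0$. So $w=a$ (compare \cite{AH}), and \eqref{class} is a linear class of $E_A$ of degree $N-2$.

Finally, $O_A=O$, and $\sigma\tw a$ is a summand of $M_A$, hence of $M_0\otimes\sigma_A$. So $x_A=\mu(\sigma)+O(1)$ by Proposition \ref{position}. Together with Lemma \ref{zero} this shows that $A\in\cA(\alpha,c)$. By Lemma \ref{onewall} and Proposition \ref{crit} ii), $T_q(A)$ is not rigid. Different $\sigma$ give different $A$, and the theorem follows.
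\end{proof}

\subsection{The number of non-rigid tilting modules}

\begin{thm}\label{count}
Let $\mathrm{nr}(t)$ be the number of $A\in\cA^+$ with $|\lambda_A|\le t$ for which $T_q(A)$ is not rigid.
\begin{enumerate}
\item[i)] If $n\le2$, then $\mathrm{nr}(t)$ is bounded.
\item[ii)] In types $A_n$, $B_n$, $D_n$, $E_n$ with $n\ge3$ we have $\mathrm{nr}(t)\asymp t^{n-2}$ as $t\to\infty$.
\item[iii)] In types $C_n$ with $n\ge3$ and $F_4$ we have $\mathrm{nr}(t)\asymp t^{n-1}$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
In i) and ii) there are no exceptional roots. By Theorem \ref{main}, if $T_q(A)$ is not rigid then at least two coordinates of $x_A$ are less than $c$. There are no such alcoves for $n=1$, and there are $O(t^{n-2})$ of them for $n\ge2$.

For $n\ge3$ some simple root has two neighbours. The conditions in Proposition \ref{pairs} are preserved when we add to $y$ any of the $n-2$ fundamental weights not belonging to $\alpha$ or $\alpha'$. This gives the lower bound in ii).

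In iii) the upper bound follows from (Q1), and the lower bound is Theorem \ref{bad}.
\end{proof}

\end{document}
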